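\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem{remark}[thm]{Remark}

\newcommand{\G}{\mathcal G}
\newcommand{\si}{\sigma}
\newcommand{\inv}{^{-1}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\trdeg}{\mathrm{tr.deg}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1}.}

\begin{document}

\title{A short proof of the amalgamation theorem for types in
pseudo-algebraically closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Chatzidakis' amalgamation theorem for types in
PAC fields, in every characteristic and degree of imperfection. The
amalgam is the fixed field of an action of the absolute Galois group. To
define this action we need one identity between composites of
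algebraically closed fields, which we prove directly.
\end{abstract}

\section*{Introduction}

Pseudo-algebraically closed (PAC) fields go back to the work of Ax
\cite{Ax} on finite fields. By results of Cherlin, van den Dries and
Macintyre \cite{CDM}, a type in such a field $F$ is determined by
algebraic data together with a type in the complete system $S\G(F)$, a
many-sorted structure which encodes the absolute Galois group $\G(F)$.

Hrushovski \cite{H} proved the independence theorem for perfect bounded
PAC fields, and Chatzidakis \cite{C1} obtained versions of it for
$\omega$-free ones. She later found a statement valid in all PAC fields
(Theorem 2.1 in \cite{C2}): roughly, two types can be amalgamated in $F$
as soon as their Galois parts can be amalgamated in $S\G(F)$. The
parameter sets $A$ and $B$ of the two types need not be independent; it
is enough that their intersection be the base. She used this to transfer
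NSOP$_n$ ($n\geq 3$) from $S\G(F)$ to $F$ and to describe imaginaries.
The theorem also enters Ramsey's proof \cite{R} that the SOP$_n$
hierarchy is strict among fields. Hoffmann and Lee \cite{HL} have an
analogue for PAC substructures of stable structures, in which the
boundary property $B(3)$ is a hypothesis.

The proof in \cite{C2} has three layers. Four identities between
composites of separably closed fields are drawn from \cite{C1}. They are
used to compute the Galois group of $(AB)^s(AC)^s(BC)^s$ over $ABC$,
where $C$ is the intended realisation. The fixed field of a suitable
subgroup is then placed in an elementary extension of $F$ by the
embedding lemma of Jarden and Kiehne, in a form which uses the
projectivity of $\G(F)$.

In this paper we begin in the same way, but work over the whole of $F$
instead of $AB$, and extend the action of $\G(F)$ on $F^s$ first to
$(BC)^s$ and then to $(AC)^s$. The first extension is automatic. The
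second needs a single identity, which we prove by choosing a point of
maximal transcendence degree in an invariant set (Lemma \ref{inter}).
The fixed field of the action is a regular extension of $F$, so it lies
in an elementary extension of $F$ by the definition of a PAC field (Lemma
\ref{real}). The other three identities, the computation of the Galois
group, the embedding lemma and projectivity are thus not needed. The only
theorem on PAC fields that we quote is the description of types from
\cite{CDM}, and Remark \ref{bf} shows that it too follows from Lemma
\ref{real}.

Section 1 fixes the notation and proves the two lemmas; the origin of
their ingredients is given in Remark \ref{credit}. The theorem is stated
and proved in section 2.

\section{Notation and preliminary lemmas}

\begin{para}\textbf{Conventions}.
Fields are taken inside a large algebraically closed field $\Omega$, and
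$KM$ is the composite of $K$ and $M$. We write $K^s$ and $K^a$ for the
separable and algebraic closures of $K$. An isomorphism between separable
closures is identified with its unique extension to the algebraic
closures; in particular $\G(K)=\Gal(K^s/K)=\Aut(K^a/K)$. \emph{Free} means
algebraically independent. The characteristic is $p$, and conditions on
$p$-bases or $p$-th powers are to be ignored when $p=0$. A field is PAC
when it is existentially closed in each of its regular extensions, that
is, when each of them is contained in an elementary extension.
\end{para}

\begin{para}\label{fields}\textbf{Field extensions}.
We use the following standard facts (Chapter III of \cite{L}, Chapter 2 of
\cite{FJ}), mostly without comment. Let $K$ and $M$ be extensions of $k$.
\begin{enumerate}
\item[(1)] $K/k$ is separable if and only if a $p$-basis of $k$ stays
$p$-independent in $K$. Separable algebraic extensions preserve
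$p$-bases. $K/k$ is regular if and only if it is separable and
$K\cap k^s=k$; the last condition says that the restriction
$\G(K)\to\G(k)$ is onto.
\item[(2)] If $K/k$ is regular (for instance if $k=k^a$) and $K$ is free
from $M$ over $k$, then $K$ and $M$ are linearly disjoint over $k$, and
$KM/M$ is regular. They are also linearly disjoint if $M/k$ is Galois and
$K\cap M=k$.
\item[(3)] If $K$ and $M$ are linearly disjoint over $k$, then
automorphisms of $K$ and of $M$ which induce the same automorphism of $k$
have a unique common extension to $KM$.
\end{enumerate}
\end{para}

\begin{para}\label{scf}\textbf{Independence}.
A subset of a field $F$ is \emph{acl-closed} if it is algebraically closed
in the sense of $\mathrm{Th}(F)$. It is then a subfield over which $F$ is
regular. \emph{SCF-independence} is non-forking independence in $F^s$.
Let $E\subseteq A,C$ be acl-closed, with $E$ containing a $p$-basis of
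$F$ if $[F:F^p]<\infty$. Then $A$ and $C$ are SCF-independent over $E$ if
and only if they are free over $E$ and $F/AC$ is separable (see
\cite{S}).
\end{para}

\begin{para}\label{cs}\textbf{Complete systems} (see \cite{CDM}, or the
Appendix of \cite{C1}).
The elements of the complete system $SG$ of a profinite group $G$ are the
cosets of its open normal subgroups, sorted by index. Its relations record
inclusion of subgroups, inclusion of cosets, and the group law of each
finite quotient. A continuous epimorphism $\Theta:G\to G'$ gives an
embedding $S\Theta:SG'\to SG$ by taking inverse images, and every
embedding comes from a unique $\Theta$. Images of embeddings are called
subsystems, and $\langle X\rangle$ is the least subsystem containing $X$.

If $F/D$ is regular, restriction makes $S\G(D)$ a subsystem of $S\G(F)$.
An isomorphism $\psi:D^s\to D'^s$ with $\psi(D)=D'$ has a \emph{dual}
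$\G(D')\to\G(D)$, $\si\mapsto\psi\inv\si\psi$. Applying $S$ gives its
\emph{double dual} $S\G(D)\to S\G(D')$.

The formation of $S\G(F)$ commutes with ultrapowers. It follows that
$F\prec F^*$ implies $S\G(F)\prec S\G(F^*)$, and that $F^*$ can be chosen
with $S\G(F^*)$ as saturated as we wish.
\end{para}

\begin{thm}[Cherlin, van den Dries, Macintyre \cite{CDM}]\label{cdm}
Let $F$ be a PAC field, regular over its subfields $D$ and $D'$, with $D$
containing a $p$-basis of $F$ if $[F:F^p]<\infty$. Let
$\psi:D^s\to D'^s$ be an isomorphism with $\psi(D)=D'$. If the double dual
of $\psi$ is a partial elementary map of $S\G(F)$, then $\psi|_D$ is a
partial elementary map of $F$.
\end{thm}

We now prove the two lemmas. In the first one, $A$ and $B$ are not assumed
to be free over $k$.

\begin{lem}\label{inter}
Let $k\subseteq A,B\subseteq K$ and $k\subseteq C$ be algebraically closed
fields. If $A\cap B=k$ and $C$ is free from $K$ over $k$, then
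$$(AC)^a\cap K\cdot(BC)^a=AC.$$
\end{lem}

\begin{proof}
Enlarging $K$, we may assume that $\trdeg(K/AB)$ is infinite. Let $\alpha$
belong to the left-hand side. The field $BC$ is perfect, so $(BC)^a/BC$ is
Galois, and by Galois theory $KC(\alpha)=KC(\beta)$ for some
$\beta\in(BC)^a$. Put
$$X=\{x\in K^n\mid \alpha\in K\cdot C(x)^a\}
   =\{x\in K^n\mid \beta\in K\cdot C(x)^a\}.$$
As $\alpha\in(AC)^a$, we can fix $n$ such that $X\neq\emptyset$.

\step{1} \emph{$X$ is invariant under $\Aut(K/A)$ and under $\Aut(K/B)$.}

The fields $K$ and $(AC)^a$ are linearly disjoint over $A$. So any
$g\in\Aut(K/A)$ extends to an automorphism of $(KC)^a$ which is the
identity on $(AC)^a$. This extension fixes $\alpha$ and sends
$K\cdot C(x)^a$ to $K\cdot C(gx)^a$. For $B$, argue with $\beta$ instead
of $\alpha$.

\step{2} \emph{Some $x\in X$ is free from $A$ over $k$.}

Take $x\in X$ with $\trdeg(x/AB)$ maximal. Some conjugate $x'$ of $x$
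under $\Aut(K/A)$ is free from $AB$ over $A$. Since $x'\in X$,
$$\trdeg(x/A)=\trdeg(x'/AB)\leq\trdeg(x/AB).$$
Hence $A(x)$ and $AB$ are free, and so linearly disjoint, over $A$. This
means that the ideal of $x$ over $AB$ is defined over $A$. By symmetry it
is defined over $B$. Its smallest field of definition therefore lies in
$A\cap B=k$, and $x$ is free from $AB$ over $k$.

\step{3} \emph{$\alpha\in AC$.}

Extend a transcendence basis of $k(x)/k$ to a transcendence basis $t$ of
$K/A$. Then $t$ is algebraically independent over $M=(AC)^a$, and
$x\in X$ gives $\alpha\in A(t)^aC(t)^a$. Take an ultrapower $M^*$ of $M$
so large that the corresponding ultrapower $k^*$ of $k$ contains $|t|$
elements algebraically independent over $M$. There is then an
$M$-embedding $M(t)^a\to M^*$ sending $t$ into $k^*$. It sends $A(t)^a$
into $A^*$ and $C(t)^a$ into $C^*$, because $A^*$ and $C^*$ are
algebraically closed. As it fixes $\alpha$, we get
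$\alpha\in (AC)^*\cap M=AC$.
\end{proof}

\begin{lem}\label{real}
Let $F$ be a PAC field and $N$ a separable extension of $F^s$, with
$N=FN^p$ if $[F:F^p]<\infty$. Let $\si\mapsto\tilde\si$ be an action of
$\G(F)$ on the field $N$ which has open stabilisers and extends the action
on $F^s$. Then there is $F^*\succ F$ such that $(F^*)^s$ is a separable
extension of $N$, and every $\tau\in\G(F^*)$ acts on $N$ as $\tilde\si$,
where $\si=\tau|_{F^s}$.
\end{lem}

\begin{proof}
Let $L$ be the fixed field of the action. A profinite group acting
faithfully on a field, with open stabilisers, is the Galois group over the
fixed field (Artin's theorem; Lemma 1.3.2 in \cite{FJ}). So $N/L$ is
Galois with group $\{\tilde\si\mid\si\in\G(F)\}$, and any $F^*\succ F$
which is a separable extension of $L$ will do.

The extension $L/F$ is separable and $L\cap F^s=F$, so it is regular. As
$F$ is PAC, some $F^*\succ F$ contains $L$. If $p=0$ we are done. If
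$[F:F^p]<\infty$ we are also done, since a $p$-basis of $F$ is then a
$p$-basis of $N$, of $L$ and of $F^*$.

Suppose that $F$ has an infinite $p$-basis $U$, and extend it to a
$p$-basis $U\sqcup V$ of $L$. By compactness it is enough, given finite
sets $u\subseteq U$ and $v=\{v_1,\dots,v_n\}\subseteq V$, to find
$F^*\succ F$ containing $L$ in which $u\cup v$ is $p$-independent. Choose
distinct $w_1,\dots,w_n\in U\setminus u$, and let $L'$ be obtained from
$L$ by adjoining the $p$-th roots of the $v_i-w_i$. The set
$U\cup\{v_i-w_i\mid i\leq n\}$ is $p$-independent in $L$, so $U$ is
$p$-independent in $L'$. As $L'/L$ is purely inseparable,
$L'\cap F^s=F$. Thus $L'/F$ is regular, and some $F^*\succ F$ contains
$L'$. There $(F^*)^p(u,v)=(F^*)^p(u,w_1,\dots,w_n)$ has degree
$p^{|u|+n}$ over $(F^*)^p$, as required.
\end{proof}

\begin{remark}\label{credit}
The identity of Lemma \ref{inter}, for separably closed fields and with
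$K=(AB)^s$, is due to Chatzidakis. It is part of Lemma 2.5 of \cite{C1},
as reported in Lemma 1.13(ii)(a) of \cite{C2}; we have not compared our
argument with the one printed in \cite{C1}. Step 2 is an elementary form
of a maximality argument familiar from elimination of imaginaries (see
\cite{H}, and Step 1 of Theorem 4.2 in \cite{C2}). It is also close to
Rovinsky's theorem on the density of the group generated by $\Aut(K/A)$
and $\Aut(K/B)$ (Proposition 2.5 in \cite{Ro}). Step 3 is the coheir
argument behind the independence theorem for difference fields \cite{CH}.

Lemma \ref{real} is a form of the field crossing argument, which also
underlies the embedding lemma (see \cite{FJ}). A fixed field of the same
kind, for a single type, appears in Lemma 1.15 of \cite{C2}. That
$p$-independence can be preserved is a theorem of Tamagawa (see Chapter 11
of \cite{FJ}).
\end{remark}

\section{Amalgamation of types}

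\begin{thm}[Chatzidakis; Theorem 2.1 in \cite{C2}]\label{main}
Let $E\subseteq A,B,C_1,C_2$ be acl-closed subsets of a PAC field $F$,
with $E$ containing a $p$-basis of $F$ if $[F:F^p]<\infty$. Suppose that
$A\cap B=E$, that $C_1$ is SCF-independent from $A$ over $E$, and that
$C_2$ is SCF-independent from $B$ over $E$. Let $\varphi:C_1^s\to C_2^s$
be an $E^s$-isomorphism with $\varphi(C_1)=C_2$ and with double dual
$S\Phi$. Let $S_0\subseteq S\G(F)$, and let
\begin{align*}
S\Psi_1&:\langle S\G(C_1),S\G(A)\rangle\to\langle S_0,S\G(A)\rangle,\\
S\Psi_2&:\langle S\G(C_2),S\G(B)\rangle\to\langle S_0,S\G(B)\rangle
\end{align*}
be isomorphisms, elementary in $S\G(F)$, which satisfy:
\begin{enumerate}
\item[(i)] $S\Psi_1$ fixes $S\G(A)$ pointwise, $S\Psi_2$ fixes $S\G(B)$
pointwise, and $S\Psi_i$ maps $S\G(C_i)$ onto $S_0$ for $i=1,2$;
\item[(ii)] $S\Psi_2\,S\Phi$ and $S\Psi_1$ agree on $S\G(C_1)$.
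\end{enumerate}
Then $tp(C_1/A)\cup tp(C_2/B)$, with the variables matched by $\varphi$,
has a realisation $C$ in some $F^*\succ F$ such that $S\G(C)=S_0$ and $C$
is SCF-independent over $E$ from $F$, and so from $(A,B)$.
\end{thm}

\begin{proof}
By \ref{cs}, we may replace $F$ by an elementary extension and assume that
$S\G(F)$ is sufficiently saturated.

\step{1} \emph{Actions of $\G(F)$ on $(AC)^a$ and on $(BC)^a$.}

This step follows \cite{C2}. Put $D_1=F\cap(AC_1)^s$ and
$D_2=F\cap(BC_2)^s$. By \ref{scf}, $F/D_i$ is regular. Extend $S\Psi_i$ to
a partial elementary map $S\Theta_i:S\G(D_i)\to S\G(F)$, and let
$\Theta_i:\G(F)\to\G(D_i)$ be the corresponding epimorphism. By (i) and
(ii), for every $\si\in\G(F)$,
\begin{equation}\label{compat}
\begin{gathered}
\Theta_1(\si)=\si\ \text{ on }A^a,\qquad
\Theta_2(\si)=\si\ \text{ on }B^a,\\
\varphi\inv\Theta_2(\si)\varphi=\Theta_1(\si)\ \text{ on }C_1^a.
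\end{gathered}
\end{equation}
Choose an $E^a$-embedding $\psi:C_1^a\to\Omega$ such that $C=\psi(C_1)$ is
free from $F$ over $E$. By linear disjointness over $E^a$, the map $\psi$
extends to an $A^a$-isomorphism $\psi_1:(AC_1)^a\to(AC)^a$, and
$\psi\varphi\inv$ extends to a $B^a$-isomorphism
$\psi_2:(BC_2)^a\to(BC)^a$. Put $\si_i=\psi_i\Theta_i(\si)\psi_i\inv$.
Then \eqref{compat} becomes
\begin{equation}\label{agree}
\si_1=\si\ \text{ on }A^a,\qquad
\si_2=\si\ \text{ on }B^a,\qquad
\si_1=\si_2\ \text{ on }C^a.
\end{equation}

\step{2} \emph{Gluing the actions.}

As $F^a$ and $(BC)^a$ are linearly disjoint over $B^a$, the automorphisms
$\si$ and $\si_2$ have a common extension to $F^a(BC)^a$. By
\eqref{agree}, it induces the same automorphism of $A^aC^a$ as $\si_1$.

Since $F$ is regular over $A$ and over $B$, the minimal polynomial over
$F$ of an element of $A^a\cap B^a$ has its coefficients in $A\cap B=E$.
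So $A^a\cap B^a=E^a$, and Lemma \ref{inter} gives
$$(AC)^a\cap F^a(BC)^a=A^aC^a.$$
As $(AC)^a$ is Galois over the perfect field $A^aC^a$, it is linearly
disjoint from $F^a(BC)^a$ over that field. Hence $\si$, $\si_1$ and
$\si_2$ have a unique common extension $\tilde\si$ to $F^a(AC)^a(BC)^a$.
By uniqueness, $\si\mapsto\tilde\si$ is an action of $\G(F)$. Its
stabilisers are open because the $\Theta_i$ are continuous, and it
preserves
$$N=F^s(AC)^s(BC)^s.$$

\step{3} \emph{The elementary extension.}

The extension $FC/F$ is regular and $N/FC$ is separable algebraic, so
$N/F^s$ is separable. If $[F:F^p]<\infty$, a $p$-basis of $F$ contained in
$E$ is a $p$-basis of $C_1$, hence of $C$, and therefore $N=FN^p$. Let
$F^*$ be given by Lemma \ref{real}. For $\tau\in\G(F^*)$ and $i=1,2$ we
have
\begin{equation}\label{dual}
\psi_i\inv\tau\psi_i=\Theta_i(\tau|_{F^s})\quad\text{on }D_i^s.
\end{equation}
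Thus $\G(F^*)$ fixes $\psi_i(D_i)$ pointwise, so that
$\psi_i(D_i)\subseteq F^*$. Since $\Theta_i$ is onto, so is the
restriction $\G(F^*)\to\G(\psi_i(D_i))$. Moreover $F^*/FC$ is separable,
and $FC$ is regular over $AC$ and over $BC$ by \ref{fields}(2). So $F^*$
is separable, and hence regular, over $\psi_i(D_i)$.

By \eqref{dual}, the double dual of $\psi_i$ is $S\Theta_i$, which is
elementary in $S\G(F)\prec S\G(F^*)$. Theorem \ref{cdm} shows that
$\psi_i|_{D_i}$ is elementary in $F^*$. Now $\psi_1$ fixes $A$, $\psi_2$
fixes $B$, and $\psi_1=\psi_2\varphi$ on $C_1$. So $C$ realises
$tp(C_1/A)\cup tp(C_2/B)$, and $S\G(C)=S\Theta_1(S\G(C_1))=S_0$. Finally,
$C$ is free from $F$ over $E$ and $F^*/FC$ is separable, which by
\ref{scf} is the required independence.
\end{proof}

\begin{remark}\label{bf}
The usual proof of Theorem \ref{cdm} goes through the embedding lemma.
This indirect use can also be removed, by running the construction above
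with one map instead of two.

Let $\psi:D^s\to D'^s$ satisfy the hypotheses of Theorem \ref{cdm} in $F$.
For a suitable $F_1\succ F$, its double dual extends to an elementary map
$S\Theta:S\G(F)\to S\G(F_1)$. Extend $\psi$ to an embedding
$\psi':F^a\to\Omega$ with $\psi'(F)$ free from $F_1$ over $D'$. For
$\si\in\G(F_1)$, the maps $\si$ and $\psi'\Theta(\si)(\psi')\inv$ agree on
$D'^a$. By \ref{fields}(3) they define an action of $\G(F_1)$ on
$F_1^s\psi'(F^s)$. As in Step 3, Lemma \ref{real} gives $F_2\succ F_1$,
regular over $\psi'(F)$, in which the double dual of $\psi'$ is $S\Theta$.
So $\psi'|_{F^s}$ and its inverse satisfy the hypotheses of Theorem
\ref{cdm} in $F_2$. Repeat with the inverse, and continue back and forth.
The union of the resulting elementary chain has an automorphism extending
$\psi|_D$, which is therefore elementary.
\end{remark}

\end{document}
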